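\documentclass{article}
\usepackage{bm,amsfonts,amsthm,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}

\title{A short way to the canonical model\\ for arithmetic triangle groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article concerns the question: ``Which normalization of a hypergeometric
modular function gives Shimura's canonical model, and hence Hilbert class fields
of CM fields?'' Nagano and Shiga answered it for the quaternion algebras whose unit
group is a cocompact triangle group, up to a choice between two functions when the
triangle is isosceles. We give a short proof of their theorem. It rests on the fact
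that a rotation of the sphere has reciprocal multipliers at its two fixed points,
and it uses no class numbers. The proof also makes the choice: in all six isosceles
cases the twisted function is the canonical one.
\end{abstract}

\section{Introduction}

This article concerns the question: ``When the unit group of a quaternion algebra
is a triangle group, which hypergeometric modular function produces the Hilbert
class fields of the CM fields embedded in the algebra?''

(a) For imaginary quadratic fields the classical answer is the function $j$.
Shimura \cite{Sh67,Sh70} proved that a substitute for $j$, the canonical model,
exists for every quaternion algebra over a totally real field $F$ that splits at
exactly one real place. Takeuchi \cite{T1,T2} listed the algebras that give
triangle groups. Their canonical models were studied by Shimura
\cite[3.18]{Sh67}, Elkies \cite{E} and Voight \cite{Vo}.

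Let $\varphi$ be the inverse Schwarz map with values $1,-1,\infty$ at the vertices.
The main theorem of Nagano and Shiga (\cite[Theorem 3.1]{NS}, surveyed in
\cite{SN}) says that $\varphi$ is canonical for a scalene unit group, and that
either $\varphi$ or a twist $\tilde\varphi=i\sqrt\rho\,\varphi$ is canonical for an
isosceles unit group $\Delta(e,e,e_3)$. Their proof quotes Shimura's theorem on the
conjugates of elliptic points \cite[3.17]{Sh67}. In the isosceles case it treats
two vertices as CM points of $F(\zeta_e)$, obtains the class number of this field
from a formula and from tables, and then determines a change of coordinate in
seven steps. The choice between $\varphi$ and $\tilde\varphi$ is left open
\cite[Remark 3.2]{NS}, apart from a numerical computation for $\Delta(3,3,5)$.

(b) Our results are the following.

(i) We prove the theorem from the existence of canonical models and Takeuchi's
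list. We need neither \cite[3.17]{Sh67}, nor complex multiplication at the
vertices, nor any class number. Instead we use the existence theorem in its
standard form, which includes the congruence coverings.

(ii) The same argument shows that $\tilde\varphi$ is canonical in every isosceles
case.

The tools are known ones. The cyclic covering attached to a prime dividing the
discriminant is, for $F=\bm{Q}$, the source of the Shimura coverings of Jordan
\cite{J} and Skorobogatov \cite{Sk}. Following a root of unity at a ramification
point under the Galois group is the branch cycle argument of Fried \cite{F}, which
Clark and Voight \cite{ClV} apply to congruence subgroups of triangle groups.
Proposition \ref{key}(i) is Shimura's, and we reprove it by the usual ramification
argument. For $F=\bm{Q}$, fields of definition of CM points are determined in
\cite{GR}. Our contribution is the use of the cyclic covering in
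Proposition \ref{key}(ii), which replaces the whole isosceles analysis of \cite{NS}.

Section 2 fixes the notation and records the data taken from Takeuchi's list.
Section 3 states Shimura's theorem and proves the main theorem. Section 4 writes
out the covering for $\Delta(3,3,5)$.

\section{Triangle groups and their modular functions}

\subsection{The normalized hypergeometric modular function}

Let $z_1,z_2,z_3$ be the vertices of a compact hyperbolic triangle in the upper half
plane $\bm{H}$, with angles $\pi/e_1,\pi/e_2,\pi/e_3$, and let
$\Delta=\Delta(e_1,e_2,e_3)\subset\Aut(\bm{H})$ be its triangle group. The quotient
$\bm{H}/\Delta$ is a sphere. Its elliptic points are the classes of the $z_j$, of
orders $e_j$. We write $\varphi$ for the modular function that induces the
isomorphism $\bm{H}/\Delta\to\bm{P}^1$ with
\[
{\rm (Ncd)}\qquad \varphi(z_1)=1,\quad \varphi(z_2)=-1,\quad \varphi(z_3)=\infty .
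\]
Up to an affine change of variable, $\varphi$ inverts the Schwarz map of a Gauss
hypergeometric equation.

\subsection{Unit groups of quaternion algebras}

Let $F\subset\bm{R}$ be a totally real number field. Let $\bm{B}\subset M_2(\bm{R})$
be a quaternion division algebra over $F$, split at the given real place and
ramified at the others, with conjugation $x\mapsto\bar x$. Let $\bm{B}^+$ be the
group of elements of totally positive reduced norm. Fix a maximal order $\OO$. The
unit group
\[
\Gamma=\Gamma(\OO,1)=\OO^\times\cap\bm{B}^+
\]
acts on $\bm{H}$ through $\Delta=\Gamma/\OO_F^\times$.

Suppose that $\gamma\in\Gamma$ is elliptic, of order $n>1$ in $\Delta$. Then
$\gamma\notin F$ and $\gamma^n\in F$, so $\eta=\gamma\bar\gamma^{-1}\in\Gamma$
satisfies $\eta\ne1$ and $\eta^n=1$. Since $\bm{B}$ is a division algebra,
\begin{equation}\label{eta}
1+\eta+\cdots+\eta^{n-1}=0 .
\end{equation}

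By Takeuchi \cite{T2} (see \cite[Table 2.1]{NS}), the cocompact arithmetic triangle
groups fall into 18 commensurability classes. In two of them $\Delta$ is a
quadrangle group, and the theorem of \cite{NS} excludes these. In ten of them
$\Delta$ is {\bf of scalene type}, that is, $e_1,e_2,e_3$ are distinct. In the
remaining six it is {\bf of isosceles type}, that is, $e_1=e_2=e\ne e_3$. In these
six cases the discriminant of $\bm{B}$ is a prime $\mathfrak p$. We denote its norm
by $q$, and write $\mathfrak p_p$ for the unique prime of $F$ above $p$.

\begin{center}
\begin{tabular}{cccccc}\hline
Class&$F$&$(e,e,e_3)$&$\mathfrak p$&$q$&$\rho$\\ \hline
III&$\bm{Q}(\sqrt2)$&$(3,3,4)$&$\mathfrak p_2$&$2$&$3$\\
VI&$\bm{Q}(\sqrt5)$&$(5,5,2)$&$\mathfrak p_2$&$4$&$\sin^2(\pi/5)$\\
VII&$\bm{Q}(\sqrt5)$&$(5,5,3)$&$\mathfrak p_3$&$9$&$\sin^2(\pi/5)$\\
VIII&$\bm{Q}(\sqrt5)$&$(3,3,5)$&$\mathfrak p_5$&$5$&$3$\\
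XIII&$\bm{Q}(\cos(\pi/8))$&$(3,3,8)$&$\mathfrak p_2$&$2$&$3$\\
XVIII&$\bm{Q}(\sqrt2,\sqrt5)$&$(5,5,4)$&$\mathfrak p_2$&$4$&$\sin^2(\pi/5)$\\ \hline
\end{tabular}

\medskip
Table 2.1: The unit groups of isosceles type
\end{center}

In every row,
\begin{equation}\label{data}
e\ \text{is an odd prime},\qquad e\nmid e_3,\qquad q+1\in\{e,2e\}.
\end{equation}
Put $\zeta_e=\exp(2\pi i/e)$. Then $\rho\in F$ and $F(i\sqrt\rho)=F(\zeta_e)$, because
$i\sqrt3=\zeta_3-\zeta_3^{-1}$ and $2i\sin(\pi/5)=\zeta_5^2-\zeta_5^{-2}$.
(This equality of fields is the defining property of $\rho$ in \cite{NS}. The entry
$\sin(\pi/5)$ in Table 3.1 there must accordingly be read as $\sqrt\rho$.)

\section{Shimura's canonical model in the triangle cases}

For a number field $L$, let $C(L)$ be its maximal abelian extension unramified at
all finite primes. For a CM field this is the Hilbert class field. For $F$ it is
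the Hilbert class field in the narrow sense (see Remark \ref{narrow}).

Let $M\subset\bm{C}$ be a totally imaginary quadratic extension of $F$. A
{\bf regular fixed point} of $M$ is the point of $\bm{H}$ fixed by $f(M^\times)$, for
an $F$-embedding $f:M\to\bm{B}$ with $f(\OO_M)\subset\OO$.

\begin{df}
A {\bf canonical model} of $\bm{H}/\Gamma$ is a pair $(\psi,V)$, consisting of a smooth
projective curve $V$ and a holomorphic map $\psi:\bm{H}\to V$, such that

(1) $\psi$ induces an isomorphism $\bm{H}/\Gamma\cong V$;

(2) $V$ is defined over $C(F)$;

(3) $M(\psi(z_0))\cdot C(F)=C(M)$ for every $M$ and every regular fixed point $z_0$
of $M$.
\end{df}

Put $\hat{\bm{B}}=\bm{B}\otimes\hat{\bm{Z}}$, $\hat\OO=\OO\otimes\hat{\bm{Z}}$ and
$U=\hat\OO^\times$, so that $\Gamma=\bm{B}^+\cap U$. For an open normal subgroup $K$
of $U$ put
\[
X_K=\bm{B}^+\backslash\bigl(\bm{H}\times\hat{\bm{B}}^\times/K\bigr).
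\]
This is a finite disjoint union of compact Riemann surfaces. We write $[z,b]$ for
its points.

\paragraph{[Shimura's existence theorem]}
(\cite[3.2]{Sh67} and \cite{Sh70}; in adelic form \cite{D}, \cite[\S1]{Ca},
\cite[\S3.1]{CoV}.)
{\it The $X_K$ have models as smooth projective curves over $F$ with the following
properties.

{\rm (A)} The projections $X_K\to X_U$, and the automorphisms $[z,b]\mapsto[z,bu]$ of
$X_K$ for $u\in U$, are defined over $F$.

{\rm (B)} The map $\psi(z)=[z,1]\in X_U$ and the component $V=\psi(\bm{H})$ form a
canonical model of $\bm{H}/\Gamma$.}

\begin{rem}
The adelic references express (B) as two reciprocity laws. The law for components
says that $V$ is defined over $C(F)$. The law for CM points says that, after $f$ is
replaced by its conjugate if necessary, the Artin symbol of a finite idele $s$ of $M$
sends $[z_0,1]$ to $[z_0,f(s)^{\pm1}]$, with a sign fixed by convention. The latter
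point equals $[z_0,1]$ exactly when $f(s)\in f(M^\times)U$, that is, when
$s\in M^\times\hat\OO_M^\times$. As $C(F)\subset C(M)$, this gives (3).
\end{rem}

From now on $\Delta$ is a triangle group. Put $k=C(F)$ and $P_j=\psi(z_j)$. Let
$V_K\subset X_K$ be the inverse image of $V$. By (A) and (B), the covering $V_K\to V$
is defined over $k$. Its components are the curves
\begin{equation}\label{comp}
\{[z,u]:z\in\bm{H}\}\cong\bm{H}/(\Gamma\cap K)\qquad(u\in U),
\end{equation}
and each maps to $V=\bm{H}/\Gamma$ by the natural projection.

\begin{prop}\label{key}
Let $\sigma\in\Aut(\bm{C}/k)$.

{\rm (i)} $\sigma$ permutes $P_1,P_2,P_3$ and preserves their orders $e_j$.

{\rm (ii)} If $\Delta$ is of isosceles type, then $\sigma$ fixes $P_1$ if and only if it
fixes $\zeta_e$.
\end{prop}

\begin{proof}
(i) Choose a prime $\ell\nmid e_1e_2e_3$ and let
$K=\{u\in U:u\equiv1\bmod\ell\hat\OO\}$. An elliptic element of order $n$ in
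$\Gamma\cap K$ would give $\ell\mid n$ by (\ref{eta}), whereas $n$ divides some $e_j$.
So $\Gamma\cap K$ has no elliptic element. By (\ref{comp}), the covering $V_K\to V$ then
has ramification index $e_j$ at every point above $P_j$, and is unramified elsewhere.
It is defined over $k$, so $\sigma$ preserves these indices.

(ii) Since $\bm{B}$ ramifies at $\mathfrak p$, the residue ring of $\OO_{\mathfrak p}$ is
the field $\bm{F}_{q^2}$ \cite[Ch.~II, \S1]{Vi}. Write $\tilde u$ for the image of
$u\in U$ in it, and consider the character
\[
\theta:U\to\bm{F}_{q^2}^\times,\qquad \theta(u)=\tilde u^{\,2(q-1)} .
\]
It is trivial on $\OO_F^\times$. By (\ref{data}) we have $\theta^e=1$ and
$e\nmid 2q(q-1)$. Take $\eta\in\Gamma$ as in (\ref{eta}) with $n=e$. Since $e\neq0$ in
$\bm{F}_{q^2}$, equation (\ref{eta}) shows that $\tilde\eta$ has order $e$. Hence
$\theta(\eta)\ne1$.

Thus $K=\ker\theta$ contains $\OO_F^\times$, and $U/K$ is cyclic of order $e$, generated
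by $\eta\in\Gamma$. As $[z,\eta^m]=[\eta^{-m}z,1]$, it follows from (\ref{comp}) that
$V_K=\bm{H}/(\Gamma\cap K)$ is a connected cyclic covering of $V$ of degree $e$. Its group
is generated by $T:[z,b]\mapsto[z,b\eta]$, which is defined over $k$ by (A).

The covering can ramify only above the $P_j$, with index dividing both $e$ and $e_j$.
As $e$ is prime and $e\nmid e_3$, its $r$ branch points lie in $\{P_1,P_2\}$. The Hurwitz
formula $2g-2=-2e+r(e-1)$ forces $r=2$ and $g=0$.

So $V_K$ is a sphere, and $T$ is an automorphism of order $e$ with fixed points
$Q_1,Q_2$ above $P_1,P_2$. In a complex coordinate $w$ with $w(Q_1)=0$ and
$w(Q_2)=\infty$, it is the rotation $w\mapsto\zeta w$ by a primitive $e$-th root of unity
$\zeta$. Its multiplier (its derivative at a fixed point) is $\zeta$ at $Q_1$, and
$\zeta^{-1}\ne\zeta$ at $Q_2$. Since $T$ is defined over $k$, the point $Q_1^\sigma$ is a
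fixed point of $T$ with multiplier $\zeta^\sigma$. Hence $Q_1^\sigma=Q_1$ if
$\zeta^\sigma=\zeta$, and $Q_1^\sigma=Q_2$ otherwise. Projecting to $V$ gives (ii).
\end{proof}

\begin{thm}[Main Theorem]\label{main}
Suppose that the unit group $\Gamma(\OO,1)$ of $\bm{B}/F$ acts on $\bm{H}$ as a cocompact
triangle group $\Delta(e_1,e_2,e_3)$. Let $\varphi$ be its hypergeometric modular
function, normalized by {\rm (Ncd)}.

{\rm (I)} If $\Delta$ is of scalene type, then $(\varphi,\bm{P}^1)$ is a canonical model of
$\bm{H}/\Gamma(\OO,1)$.

{\rm (II)} If $\Delta$ is of isosceles type, with $e_1=e_2$, and
$\tilde\varphi=i\sqrt\rho\,\varphi$, then $(\tilde\varphi,\bm{P}^1)$ is a canonical model of
$\bm{H}/\Gamma(\OO,1)$.
\end{thm}

\begin{proof}
Put $c=1$ in case (I) and $c=i\sqrt\rho$ in case (II). Let $h:V\to\bm{P}^1$ be the
isomorphism over $\bm{C}$ with $h\circ\psi=c\varphi$. It sends $P_1,P_2,P_3$ to
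$c,-c,\infty$.

Let $\sigma\in\Aut(\bm{C}/k)$. By Proposition \ref{key}, either $\sigma$ fixes $c$ and all
the $P_j$, or it sends $c$ to $-c$, exchanges $P_1$ and $P_2$, and fixes $P_3$. In both
cases
\[
h(P_j^\sigma)=h(P_j)^\sigma=h^\sigma(P_j^\sigma)\qquad(j=1,2,3).
\]
Two isomorphisms $V\to\bm{P}^1$ that agree at three points are equal. So $h^\sigma=h$ for
every $\sigma$, and $h$ is defined over $k$. Therefore (1), (2) and (3) pass from
$(\psi,V)$ to $(c\varphi,\bm{P}^1)$.
\end{proof}

\begin{rem}
In case (II) the other candidate $\varphi$ is not canonical. Indeed, two canonical models
differ by an isomorphism defined over $C(F)$ \cite[3.3]{Sh67}, so otherwise
$\zeta_e\in C(F)$. But $F(\zeta_e)/F$ is ramified above $e$, because in Table 2.1 the prime
$e$ has ramification index $(e-1)/2$ in $F$.
\end{rem}

\begin{rem}\label{narrow}
In \cite{NS} the field $C(F)$ is identified with $F$, since $F$ has class number one. In
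Shimura's theorem $C(F)$ is the narrow class field, and some of Takeuchi's fields have
narrow class number two (see the errata to \cite{Vo}). The statement must be read in the
narrow sense, as we have done. To see this, take $\Delta(3,4,6)$, where
$F=\bm{Q}(\sqrt6)$ and the discriminant is $\mathfrak p_2$. The field $M=F(i)$ is ramified at
$\mathfrak p_2$, so it embeds in $\bm{B}$. All maximal orders of $\bm{B}$ are conjugate
\cite[Prop.~3]{T2}, so $M$ has a regular fixed point $z_0$. This point is fixed by
$f(i)\in\Gamma$, whence $\varphi(z_0)\in\{1,-1,\infty\}$. Yet $C(M)$ contains
$M(\sqrt{-3})=M(\sqrt{-2})\ne M$. So (3) would fail with $F$ in place of $C(F)$.
\end{rem}

\section{The cyclic covering for $\Delta(3,3,5)$}

We illustrate the proof in class VIII, where $F=C(F)=\bm{Q}(\sqrt5)$. The triple covering
$V_K$ of Proposition \ref{key}(ii) has three elliptic points, all of order $5$ and lying
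above $P_3$. So $V_K=\bm{H}/\Delta(5,5,5)$. Let $\lambda$ be a coordinate on $V_K$ with values
$0,1,\infty$ at these points. Koike \cite{K} expressed this function by theta constants
(see \cite[\S4]{NS}).

The covering group permutes $0,1,\infty$ cyclically, so it is generated by
$\lambda\mapsto1/(1-\lambda)$. Its fixed points $Q_1,Q_2$ are $\lambda=(1\pm\sqrt{-3})/2$. The
average
\[
\Phi=\frac13\Bigl(\lambda+\frac1{1-\lambda}+\frac{\lambda-1}{\lambda}\Bigr)
=\frac{\lambda^3-3\lambda+1}{3\lambda(\lambda-1)}
\]
is invariant and of degree $3$, so it is a coordinate on $V$. It has its pole at $P_3$ and
takes the values $(1\pm\sqrt{-3})/2$ at $P_1,P_2$. Hence $2\Phi-1=\pm\tilde\varphi$, and
Theorem \ref{main} gives
\[
C(M)=M(\Phi(z_0))
\]
for every regular fixed point $z_0$ of $M$, with the convention $M(\infty)=M$. This proves
the choice that was made by approximate calculation in \cite[Example 5.1]{NS}.

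\end{document}
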